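\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\RDC}{\mathrm{RDC}}
\newcommand{\GWO}{\mathrm{GWO}}
\newcommand{\AC}{\Sigma^1_1\text{-}\mathrm{AC}}
\newcommand{\CA}{(\Pi^0_1\text{-}\mathrm{CA})}
\newcommand{\W}[1]{(\mathrm{W}#1)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lt}{\mathcal{L}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
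\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\nxt}{next}

\title{An ordinal analysis of the fragments of $\CM+\GWO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang interpreted Weaver's intuitionistic third-order arithmetic $\CM$ in $\AC$, and showed that a global well-ordering raises its strength to the Bachmann--Howard ordinal. We show that $\AC$ already interprets $\CM$ together with enough of the global well-ordering to prove Zorn's lemma. This answers a question of Wang with the best possible bound. We then stratify the whole transfinite induction scheme and determine the $\Pi^1_2$ theorems of every level. Existential induction has the predicative ordinal $\varphi_{\varphi_{\varepsilon_0}(0)}(0)$, and the higher levels match the fragments of Kripke--Platek set theory with $\Pi_n$-foundation. Finally, in the presence of relativised dependent choice, the well-ordering with induction for all formulae of second-order arithmetic proves no new second-order sentence.
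\end{abstract}

\tableofcontents

\section{Introduction}

Weaver \cite{weaver} formalised his \emph{mathematical conceptualism} in an intuitionistic theory $\CM$ with variables $n$ for numbers, $X$ for sets of numbers and $\bb X$ for sets of such sets. We use Wang's presentation \cite[\S2.1]{wang}, whose language has an additional relation $X\prec Y$. Equality of sets is defined extensionally, and $(Z)_n=\{m:\tuple{n,m}\in Z\}$. The axioms are:
\begin{enumerate}[label=(\arabic*)]
\item the number axioms of $\mathrm{PA}$, and induction for all formulae;
\item dependent choice,
$\forall n\,\forall X\,\exists Y\,\varphi(n,X,Y)\to\forall X\,\exists Z\,((Z)_0=X\land\forall n\,\varphi(n,(Z)_n,(Z)_{n+1}))$;
\item comprehension, at both orders, for formulae which are decidable;
\item decidability of atomic formulae, and numerical omniscience,
$\forall n\,(\varphi\lor\psi)\to\forall n\,\varphi\lor\exists n\,\psi$;
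\item the statements that $X\in\bb X$ and $X\prec Y$ respect equality of sets.
\end{enumerate}
Weaver also suggested a global well-ordering. Its axioms, collectively $\GWO$, are:
\begin{enumerate}[label=(W\arabic*)]
\item $\prec$ is a linear ordering;
\item $\forall X\,(\forall Y\prec X\,\varphi(Y)\to\varphi(X))\to\forall X\,\varphi(X)$, for all $\varphi$;
\item $\forall X\,\exists Z\,\forall Y\prec X\,\exists n\;Y=(Z)_n$.
\end{enumerate}
We write $\TI(\Gamma)$ for $\W2$ restricted to $\varphi\in\Gamma$, and $\W{2'}$ for the instance where $\varphi$ is $X\in\bb X$.

The main theorem of \cite{wang} is that $\AC$, with full induction, interprets $\CM$, so that $|\CM|=\varphi_{\varepsilon_0}(0)$. Wang also proved a version of Zorn's lemma in $\CM+\GWO$, but found that this theory has the Bachmann--Howard ordinal. For $\CM+\W1+\W2$ and $\CM+\W1+\W{2'}+\W3$, neither of which supports that proof of Zorn's lemma, the upper bound obtained was $\mathrm{ATR}$. The paper ends by asking whether some much weaker fragment of $\CM+\GWO$ retains the applications, and how far the complexity of the induction formula can be raised. We answer both questions.

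Let $\Lt$ be the language of second-order arithmetic, without $\prec$. Our base theory is
\[\B=\CM+\W1+\W{2'}+\W3+\W4,\]
where the last scheme is arithmetical recursion along $\prec$:
\begin{enumerate}[label=(W4)]
\item $\forall Z\,\exists H\,\forall n\,\bigl(n\in H\leftrightarrow\theta(n,\{m\in H:(Z)_m\prec(Z)_n\})\bigr)$, for arithmetical $\theta(n,Y)\in\Lt$, with parameters.
\end{enumerate}

\begin{definition}
The class $\Sigma$ is generated from atomic and negated atomic formulae by $\land,\lor,\forall n,\exists n,\exists X$. Further:
\begin{itemize}
\item $\Phi_0$ consists of the negations of $\Sigma$ formulae;
\item $\Phi_1$ is generated from $\Sigma\cup\Phi_0$ by $\land,\lor,\forall n,\exists n,\exists X$;
\item for $n\ge1$, $\Phi_{n+1}$ is generated from $\Phi_n$ by $\land$, $\lor$, quantifiers, and implications with antecedent in $\Phi_n$, except that $\forall\bb X$ is not allowed in $\Phi_2$.
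\end{itemize}
Parameters of all three orders are allowed. We put $\CM_n=\B+\TI(\Phi_n)$.
\end{definition}

We read $\neg\varphi$ as $\varphi\to\bot$, so every formula lies in some $\Phi_n$. By Lemma~\ref{basic}, $\W4$ follows from $\GWO$. Thus the union of the $\CM_n$ is exactly $\CM+\GWO$.

\begin{theorem}\label{A}
$\AC$ interprets $\CM_0$, which proves Zorn's lemma. It also interprets $\CM+\W1+\W2$. Both theories have the same $\Pi^1_2$ theorems as $\CM$ and as $\AC$, and hence have the ordinal $\varphi_{\varepsilon_0}(0)$.
\end{theorem}

For an $\varepsilon$-number $\lambda<\Gamma_0$, let $\CA_{<\lambda}$ be $\mathrm{ACA}_0$ with axioms saying, for each $\alpha<\lambda$, that the standard notations below $\alpha$ are well-ordered and support arithmetical transfinite recursion. By the classical analysis of ramified systems, its ordinal is $\varphi_\lambda(0)$; see \cite{schuette,mm}. Let $\KP_n$ be Kripke--Platek set theory with infinity and full induction on $\omega$, but with $\in$-induction for $\Pi_n$ formulae only.

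\begin{theorem}\label{Bthm}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\CM_1$ has the same $\Pi^1_2$ theorems as $\CA_{<\varphi_{\varepsilon_0}(0)}$. So $|\CM_1|=\varphi_{\varphi_{\varepsilon_0}(0)}(0)<\Gamma_0$.
\item For every $n\ge2$, $\CM_n$ has the same $\Pi^1_2$ theorems as $\KP_n$.
\item Over $\CM+\W1+\W3$, all $\Pi^1_2$ theorems of $\CM_1$, $\CM_2$ and $\CM_3$ already follow from transfinite induction for formulae of the forms $\sigma$, $\sigma\to\tau$ and $\forall\bb X\,\sigma$ respectively, where $\sigma,\tau\in\Sigma$.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{A} cannot be extended to existential induction. The theories $\KP_2,\KP_3,\dots$ are impredicative. They were analysed by Rathjen \cite{rathjen}, whose ordinals for them are $\vartheta(\Omega^{\varepsilon_0}),\vartheta(\Omega^{\Omega^{\varepsilon_0}}),\dots$ in the notation of \cite{rw}.\footnote{Rathjen measures a set theory by the least $\alpha$ such that $L_\alpha$ satisfies its $\Pi_2$ theorems. We only quote these values; no proof below depends on them.}

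Weaver's own restriction was of another kind: the induction formula should not mention $\prec$. Wang \cite[\S6]{wang} observed that this is no restriction if third-order parameters are allowed. We show that the outcome otherwise depends on \emph{bound} third-order variables. Let $\RDC$ be the scheme
\[\forall X\,(\psi(X)\to\exists Y\,(\psi(Y)\land\varphi(X,Y)))\to\forall X\,\bigl(\psi(X)\to\exists Z\,((Z)_0=X\land\forall n\,\varphi((Z)_n,(Z)_{n+1}))\bigr).\]

\begin{theorem}\label{C}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\B+\RDC+\TI(\Lt)$ is conservative over $\CM+\RDC$ for all sentences of $\Lt$. Its ordinal is $\varphi_{\varepsilon_0}(0)$.
\item $\CM+\W1+\W3$, with transfinite induction for the formulae containing neither $\prec$ nor free third-order variables, has the Bachmann--Howard ordinal.
\end{enumerate}
\end{theorem}

Several of our tools are adapted from earlier work. The realisability clauses are Wang's. Our function codes come from the theory of Spector classes and Gandy selection \cite{mos}. The classes $\Phi_n$ are modelled on fragments of Heyting arithmetic studied by Wehmeier \cite{wehmeier} and Burr \cite{burr}. We eliminate classical logic by the method of Coquand--Hofmann \cite{ch} and Avigad \cite{avigad}. The asymmetric interpretation in Section~\ref{sec:one} is of the kind used by Cantini for $\Sigma_1$-foundation (see \cite{rathjen}) and by J\"ager and Strahm \cite{js}. Arai \cite{arai} found an analogous boundary between conjunctions and implications in classical $\mathrm{ID}_1$, and we use his device of a lexicographic induction. Theorem~\ref{C}(a) combines forcing with realisability, as in Beeson's proof of Goodman's theorem \cite{beeson}.

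Section~\ref{sec:ax} proves Zorn's lemma and Section~\ref{sec:real} sets up the realisability model. The three theorems are then proved in Sections~\ref{sec:zero}, \ref{sec:n} and~\ref{sec:weaver}.

\section{Axiomatising a weak global well-ordering}\label{sec:ax}

\subsection{First consequences of the axioms}

We use slices $(Z)_t$ as terms; officially they are removed from atomic formulae by an existential quantifier. A formula built from such atomic formulae by connectives and number quantifiers is \emph{elementary}. In $\CM$, elementary formulae are decidable and equivalent to $\Sigma$ formulae. Dependent choice implies countable choice, $\forall n\,\exists Y\,\varphi(n,Y)\to\exists Z\,\forall n\,\varphi(n,(Z)_n)$. By comprehension, $\W{2'}$ gives transfinite induction for all decidable formulae. We say that $Z$ \emph{lists} its slices, and that $\varphi$ is \emph{progressive} if it satisfies the premise of transfinite induction.

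\begin{lemma}[$\CM+\W1+\W3$]\label{basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Countable families are bounded:
\[\forall Z\,\exists X\,\forall n\;(Z)_n\prec X.\tag{Bd}\]
\item $\W{2'}$ is equivalent to
\[\forall Z\,\forall D\,\bigl(\exists n\;n\in D\to\exists n\in D\,\forall m\in D\;\neg(Z)_m\prec(Z)_n\bigr),\tag{Min}\]
and implies that every inhabited decidable class has a $\prec$-least member.
\item $\TI(\Sigma)$ implies $\W{2'}$ and $\W4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $\W3$ and countable choice, one set lists every $Y$ with $Y\preceq(Z)_n$ for some $n$. Diagonalise against this list.

(b) The conclusion of (Min) is decidable. If it fails, the decidable formula $\forall n\in D\;(Z)_n\ne X$ is progressive, so $D$ is empty. Conversely, given a member $X$ of a decidable class, list the sets $\preceq X$ and apply (Min) to find the least member. For the complement of a progressive $\bb X$, this yields $\W{2'}$.

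(c) $\W{2'}$ is an instance of $\TI(\Sigma)$. Fix $Z$ and $\theta$. Call $H$ a solution up to $X$ if the equivalence in $\W4$ holds whenever $(Z)_n\preceq X$. By (Min), two solutions agree at every $n$ covered by both. Suppose there are solutions up to each $Y\prec X$. For each $m$ with $(Z)_m\prec X$ choose a solution $H_m$ up to $(Z)_m$, and let $H'=\{m:(Z)_m\prec X\land m\in H_m\}$. Then $H'\cup\{n:(Z)_n=X\land\theta(n,H')\}$ is a solution up to $X$. Conclude by $\TI(\Sigma)$ and (Bd).
\end{proof}

\subsection{Zorn's lemma}

The following is the version of Zorn's lemma proved in $\CM+\GWO$ in \cite[\S3.2]{wang}. Countable collections of sets, possibly empty, are coded by single sets.

\begin{proposition}[$\B$]\label{zorn}
Let $\varphi$ be a property of countable collections which is decidable on those contained in $\bb A$, passes to subcollections, and is preserved by unions of countable chains, including the empty chain. Then there is $\bb X\subseteq\bb A$ such that $\varphi(C)$ for every countable $C\subseteq\bb X$, and for every $Y\in\bb A\setminus\bb X$ there is a finite $C\subseteq\bb X$ with $\neg\varphi(C\cup\{Y\})$.
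\end{proposition}

\begin{proof}
Call $Z$ \emph{closed} if it lists all predecessors of its slices. Every $X$ is listed by a closed set: list the sets $\preceq X$, and replace any other entries by $X$. For closed $Z$, let $G_Z$ be the set of finite $s\subseteq\N$ such that $\{(Z)_m:m\in s\}$ is contained in $\bb A$ and satisfies $\varphi$. By $\W4$ with parameter $G_Z$, there is $H$ such that
\[n\in H\leftrightarrow s\cup\{n\}\in G_Z\text{ for all finite }s\subseteq\{m\in H:(Z)_m\prec(Z)_n\}.\]
For two such pairs $(Z,H)$ and $(Z',H')$, the decidable formula
\[\forall n,n'\,\bigl((Z)_n=X=(Z')_{n'}\to(n\in H\leftrightarrow n'\in H')\bigr)\]
is progressive, because both lists are closed. So it holds for all $X$. Hence the property ``$X=(Z)_n$ and $n\in H$ for some such pair and some $n$'' can be decided by inspecting any one pair which lists $X$. It therefore defines a third-order set $\bb X\subseteq\bb A$.

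A nonempty finite subcollection of $\bb X$ satisfies $\varphi$ by the recursion equation at its $\prec$-greatest member. A countable subcollection is the union of a chain of these. Finally, if $Y=(Z)_n\in\bb A\setminus\bb X$, numerical omniscience gives an $s$ witnessing $n\notin H$, and we take $C=\{(Z)_m:m\in s\}$.
\end{proof}

The results on bases of vector spaces in \cite[\S3.2]{wang} use the well-ordering only through this proposition, so they carry over to $\B$.

\section{Realisability from stage comparison}\label{sec:real}

\subsection{Realisability of \texorpdfstring{$\CM$}{CM}}\label{sec:general}

Work in any theory with full induction, possibly intuitionistic, which defines a partial combinatory algebra with numerals, pairing and definition by numerical cases. Let $S_2$ be the class of $e$ with $\forall n\,(e\cdot n\simeq0\lor e\cdot n\simeq1)$. Put $X_e=\{n:e\cdot n\simeq1\}$, and write $e\equiv f$ for $\forall n\,\exists b\,(e\cdot n\simeq b\land f\cdot n\simeq b)$. Let $S_3$ be the class of $d$ which map $S_2$ into $\{0,1\}$ and respect $\equiv$. Call the algebra \emph{omniscient} if it has an element $E$ such that, for each $e\in S_2$, either $X_e=\varnothing$ and $E\cdot e\simeq0$, or $E\cdot e\simeq n+1$ for some $n\in X_e$.

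Suppose that $\prec$ is a relation on $S_2$ which respects $\equiv$ and is decided by an element of the algebra. We get a structure $\mathfrak M$ with domains $\N,S_2,S_3$, in which membership means that the value is $1$. An atomic formula is realised by anything if it is true in $\mathfrak M$, and by nothing otherwise. For a variable $v$ with domain $D$, put
\begin{align*}
d\Vdash\varphi\land\psi&\iff d_0\Vdash\varphi\land d_1\Vdash\psi,\\
d\Vdash\varphi\lor\psi&\iff(d_0=0\land d_1\Vdash\varphi)\lor(d_0=1\land d_1\Vdash\psi),\\
d\Vdash\varphi\to\psi&\iff\forall u\,(u\Vdash\varphi\to d\cdot u{\downarrow}\land d\cdot u\Vdash\psi),\\
d\Vdash\forall v\,\varphi(v)&\iff\forall a\in D\,(d\cdot a{\downarrow}\land d\cdot a\Vdash\varphi(a)),\\
d\Vdash\exists v\,\varphi(v)&\iff d_0\in D\land d_1\Vdash\varphi(d_0).
\end{align*}
By induction on $\varphi$, if $e\equiv f$ then $\varphi(e)$ and $\varphi(f)$ have the same realisers.

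\begin{proposition}\label{sound}
Over an omniscient algebra, the axioms of $\CM+\RDC$ are realised, and realisability is preserved by intuitionistic deduction.
\end{proposition}

\begin{proof}
We recall the verification from \cite[\S2.3]{wang}. Logic is handled by the usual $\lambda$-terms. Extensionality and decidability of atoms hold by the choice of $S_2$, $S_3$ and $\prec$. Induction is realised by primitive recursion, and verified by induction in the ambient theory.

If $f$ realises $\forall v\,(\varphi\lor\neg\varphi)$, then $\lambda a.\,1-(f\cdot a)_0$ represents $\{v:\varphi\}$. For a set variable $v$ this function respects $\equiv$, because its value depends only on whether $\varphi(a)$ is realised. If $f$ realises $\forall n\,(\varphi\lor\psi)$, then $E\cdot\lambda n.(f\cdot n)_0$ either finds $n$ with $(f\cdot n)_1\Vdash\psi(n)$, or tells us that $\lambda n.(f\cdot n)_1\Vdash\forall n\,\varphi$.

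Let $f$ realise the premise of $\RDC$, let $e^0\in S_2$, and let $u^0\Vdash\psi(e^0)$. Define $\tuple{e^{n+1},\tuple{u^{n+1},v^n}}=(f\cdot e^n)\cdot u^n$ by primitive recursion. By induction, all terms are defined, $e^n\in S_2$, $u^n\Vdash\psi(e^n)$ and $v^n\Vdash\varphi(e^n,e^{n+1})$. The required $Z$ is $\lambda\tuple{n,m}.\,e^n\cdot m$. Dependent choice follows from $\RDC$ by coding $n$ into the set.
\end{proof}

\subsection{Positive function codes}

Our main algebra is defined in a classical first-order theory $\SC$. Its language is that of arithmetic, with enough function symbols to code syntax, two unary predicates $A,I$, and a binary predicate $\lhd$. \emph{Positive} formulae are built by $\land,\lor,\forall,\exists$ from $t\in I$, $s\lhd t$, and literals not involving $I$ or $\lhd$. A class is $\Delta$ if both it and its complement have positive definitions, with parameters.

Let $U(x)$ be the natural positive formula saying that $x$ codes a positive sentence of one of these kinds:
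\begin{itemize}
\item a true literal, where $A$, $I$ and $\lhd$ are evaluated as themselves;
\item a conjunction or universal sentence, all of whose conjuncts or numerical instances have codes in $I$;
\item a disjunction or existential sentence, one of whose disjuncts or numerical instances has its code in $I$.
\end{itemize}
The axioms of $\SC$ are those of $\mathrm{PA}$, with induction for all formulae, and:
\begin{enumerate}[label=(S\arabic*)]
\item $\lhd$ is irreflexive and transitive, $x\lhd y\to x\in I$, and $x\in I\to x\lhd y\lor x=y\lor y\lhd x$;
\item $x\in I\leftrightarrow U(x)$;
\item every $\Delta$ class which meets $I$ has a $\lhd$-least element in $I$.
\end{enumerate}
Thus $\lhd$ orders $I$ linearly and places all other numbers above $I$. We write $x\unlhd y$ for $x\lhd y\lor x=y$. For $y\in I$, the complement of $\{x:x\lhd y\}$ is $\{x:y\unlhd x\}$, so this class is $\Delta$. By (S2) and induction on a positive formula $\sigma$,
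\begin{equation}\label{truth}
\sigma(\vec x)\leftrightarrow\gn{\sigma(\vec x)}\in I,
\end{equation}
where numerals for $\vec x$ are substituted inside the corners.

If $e$ codes a positive formula $\sigma(v_0,v_1)$, put $c(e,a,b)=\gn{\sigma(a,b)\land b=b}$. For other $e$, use $0\neq0$ as $\sigma$. This function is injective in $b$. Define
\[e\cdot a\simeq b\iff c(e,a,b)\in I\land\forall b'\;c(e,a,b)\unlhd c(e,a,b').\]
This is a positive formula, and (S1) alone makes it single-valued.

\begin{lemma}[$\SC$]\label{select}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For positive $\sigma(e,a,b,p)$ there is $e$, primitive recursive in $p$, such that $e\cdot a{\downarrow}$ exactly when $\exists b\,\sigma(e,a,b,p)$, and then $\sigma(e,a,e\cdot a,p)$.
\item $(\N,\cdot)$ is an omniscient partial combinatory algebra.
\item Every nonempty positively definable subclass of $I$ has a $\lhd$-least element.
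\end{enumerate}
\end{lemma}

\begin{proof}
(a) The diagonal lemma and \eqref{truth} give $e$ with $c(e,a,b)\in I\leftrightarrow\sigma(e,a,b,p)$. If this holds at $b_0$, then the numbers $c(e,a,b)$ which are $\unlhd\,c(e,a,b_0)$ form a nonempty $\Delta$ subclass of $I$. Its least element gives a value of $e\cdot a$.

(b) By (a), every partial function with a positive graph has an index, primitive recursively in its parameters. This gives the combinators, the arithmetical operations and $E$.

(c) Otherwise (a) selects, for each member of the class, a smaller member. Iterating, and using induction, we obtain a total function which is $\lhd$-descending. Its range is $\Delta$, contrary to (S3).
\end{proof}

For positive $\sigma,\tau$, let $P_1$ consist of the formulae $\sigma\land\neg\tau$, and $P_2$ of the formulae $\forall x\,(\sigma\to\tau)$. For $n\ge2$, let $P_{n+1}$ consist of the formulae $\forall x\,\neg\psi$ with $\psi\in P_n$. Up to equivalence, each $P_n$ with $n\ge2$ is closed under $\land,\lor,\forall$, and contains $P_{n-1}$ and its negations. Let $\SC_1$ be $\SC$ with induction along $(I,\lhd)$ for positive formulae. For $n\ge2$, let $\SC_n$ have this induction for $P_n$.

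Note that $\SC_1$ also proves induction for $P_1$. Let $\sigma\land\neg\tau$ be progressive. If $\tau$ meets $I$, let $x_0$ be its least element there. Then the positive formula $x_0\unlhd x\lor\sigma(x)$ is progressive. So $\sigma\land\neg\tau$ holds below $x_0$, and hence at $x_0$, which is absurd. Thus $\tau$ misses $I$, and $\sigma$ itself is progressive.

\subsection{Realisability of a global well-ordering}

The class $S_2$ is positive. Put $t(e)=\gn{e\in S_2}$, so that $e\in S_2\leftrightarrow t(e)\in I$. For $e\in S_2$, let $\nu(e)$ be the $f\equiv e$ for which $t(f)$ is $\lhd$-least. It exists by Lemma~\ref{select}(c). Its graph is positive, since $\nu(e)=f$ says that $f\equiv e$ and that, for every $g$, either $t(f)\unlhd t(g)$ or $g$ and $e$ take different values at some argument. Define
\[|e|=t(\nu(e)),\qquad e\prec f\iff|e|\lhd|f|.\]
On $S_2$, this relation and its complement are positive. It linearly orders $S_2$ modulo $\equiv$.

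\begin{lemma}[$\SC$]\label{complexity}
Let the parameters range over their domains in $\mathfrak M$.
\begin{enumerate}[label=(\alph*)]
\item For $\sigma\in\Sigma$, the formula $d\Vdash\sigma$ is equivalent to a positive one, and $\sigma$ is realised iff it is true in $\mathfrak M$. If the universal closure of $\sigma$ is true, then it is realised.
\item For $n\ge1$ and $\varphi\in\Phi_n$, the formula $d\Vdash\varphi$ is equivalent to one in $P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $\sigma$. Literals have positive truth conditions. For universal quantifiers, Lemma~\ref{select}(a) selects realisers of the instances.

(b) For $\Phi_0$ we get negations of positive formulae. Suppose $b\Vdash\varphi(m)$ is $\sigma(b,m)\land\neg\tau(b,m)$. Since application is single-valued, $d\Vdash\forall m\,\varphi$ is
\[\forall m\,\exists b\,(d\cdot m\simeq b\land\sigma(b,m))\land\neg\exists m\,\exists b\,(d\cdot m\simeq b\land\tau(b,m)).\]
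For $\lor$, the tag $d_0$ selects the relevant case in both parts. The remaining operations of $\Phi_1$ are immediate. For $n\geq2$, write ``$d\cdot u{\downarrow}$ and $d\cdot u\Vdash\varphi$'' as $d\cdot u{\downarrow}\land\forall b\,(d\cdot u\simeq b\to b\Vdash\varphi)$. The claim then follows from the closure properties of $P_n$, because $S_2$ is positive and $S_3$ is $P_2$.
\end{proof}

\begin{theorem}\label{realise}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\CM+\RDC+\W1+\W{2'}+\W3+\TI(\Phi_0)$ is realised in $\SC$.
\item For $n\ge1$, $\CM_n$ is realised in $\SC_n$.
\item $\CM+\W1+\W2$ is realised in $\SC$, if $e\prec f$ is instead read as $\nu(e)<\nu(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{complexity}(a) gives $\W1$. For $\W3$, given $e\in S_2$, let $z\cdot\tuple{f,m}$ be $f\cdot m$ if $t(f)\lhd|e|$, and $0$ if $|e|\unlhd t(f)$. Then $z\in S_2$, uniformly in $e$. If $g\prec e$, then $X_g$ is the slice of $X_z$ numbered $\nu(g)$, and a realiser of this equality can be selected.

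Suppose the progressiveness of $\neg\sigma$ is realised, where $\sigma\in\Sigma$. If $\sigma(e)$ is true for some $e\in S_2$, take one with $|e|$ least, by Lemma~\ref{select}(c). Then $\lambda f.\lambda u.0$ realises $\forall Y\prec e\,\neg\sigma(Y)$, so $\neg\sigma(e)$ is realised, a contradiction. Hence $\lambda e.0\Vdash\forall X\,\neg\sigma$. This gives $\TI(\Phi_0)$, which implies $\W{2'}$.

(b) Let $h$ realise the progressiveness of $\varphi\in\Phi_n$. By the recursion theorem we find $g$, uniformly in $h$, such that
\[g\cdot e\simeq(h\cdot\nu(e))\cdot(\lambda f.\lambda u.\,g\cdot f).\]
Let $\psi(x)$ say: if $x=t(e)$ and $\nu(e)=e$, then $g\cdot e{\downarrow}$ and $g\cdot e\Vdash\varphi(e)$. We have $g\cdot f\simeq g\cdot\nu(f)$, and $\varphi(f)$ has the same realisers as $\varphi(\nu(f))$. So $\psi$ is progressive on $I$. For $x\in I$, both the hypothesis of $\psi$ and its negation are positive. Hence $\psi$ is equivalent on $I$ to a $P_n$ formula, as in Lemma~\ref{complexity}(b). Induction gives $g\Vdash\forall X\,\varphi$. The scheme $\W4$ follows by Lemma~\ref{basic}(c).

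(c) The new relation is also linear modulo $\equiv$, and positive with positive complement. Use the same $g$, and verify it by ordinary course-of-values induction on $\nu(e)$, which is available for all formulae.
\end{proof}

The predicate $A$ has an index in $S_2$. Hence, whenever a $\Pi^1_2$ sentence $\forall X\,\exists Y\,\theta(X,Y)$ is realised, Lemma~\ref{complexity}(a) yields
\begin{equation}\label{witness}
\exists e\in S_2\;\theta(A,X_e).
\end{equation}
We write this as a positive sentence, using $e\cdot m\simeq1$ and $e\cdot m\simeq0$ for $m\in X_e$ and $m\notin X_e$.

\section{An ordinal analysis of \texorpdfstring{$\CM_0$}{CM0}}\label{sec:zero}

\subsection{Towers}

Comparability of arbitrary well-orderings requires $\mathrm{ATR}_0$ \cite[\S V.6]{simpson}. We avoid it by generating $I$ one number at a time, in the manner of Zermelo's proof of the well-ordering theorem.

Work in a classical theory with full induction, arithmetical comprehension, and countable choice for arithmetical formulae with unique witnesses. Fix a set $A$. A linear ordering $W$ with field $F\subseteq\N$ interprets the language of $\SC$: read $I$ as $F$, and $x\lhd y$ as $x\in F\land(y\notin F\lor x<_Wy)$. Then (S1) holds, and positive formulae persist from $W$ to its end extensions.

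Let $W\rs x$ be the part of $W$ below $x$. Let $\nxt(W)$ be the least number $z\notin F$ with $W\models U(z)$, if there is one. Let $W^+$ be $W$ with $\nxt(W)$ added on top, or $W$ itself if there is none. Observe that if $W\models U(z)$, then $z$ is in the field after $z+1$ applications of $^+$.

\begin{definition}
$W$ is a \emph{pretower} if $x=\nxt(W\rs x)$ for all $x\in F$. This is an arithmetical condition. A \emph{tower} is a well-ordered pretower.
\end{definition}

\begin{lemma}\label{compare}
If $W$ is a tower and $W'$ a pretower, then one is an initial segment of the other.
\end{lemma}

\begin{proof}
Their largest common initial segment $G$ exists by arithmetical comprehension. Suppose it is proper in both. The $W$-least element outside $G$ is $z=\nxt(G)$. Consider any $y\in W'\setminus G$ which does not have $z$ as a $W'$-predecessor. By persistence $W'\rs y\models U(z)$, so $y\le z$ as numbers. These $y$ therefore form a finite nonempty initial segment of $W'\setminus G$. So $W'\setminus G$ has a least element, which must be $\nxt(G)=z$. This contradicts the maximality of $G$.
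\end{proof}

Call a definable class $\cT$ of towers \emph{adequate} if it contains the empty tower and is closed under initial segments, $^+$, and unions of sequences coded by sets. Given such a class, interpret $I$ and $\lhd$ as the unions of their interpretations in the members of $\cT$.

\begin{proposition}\label{tower}
If $\cT$ is adequate, then a positive formula holds iff it holds in some $W\in\cT$. Every $\Delta$ class is a set, and the axioms of $\SC$ hold.
\end{proposition}

\begin{proof}
The first claim is proved by induction on the formula, using Lemma~\ref{compare} for conjunctions. The only difficult case is when each $\sigma(n)$ holds in some member of $\cT$, and we need one member for all $n$. Shortening if necessary, for each $n$ there is $W\in\cT$ such that
\[W\text{ is a pretower},\quad W\models\sigma(n),\quad\text{and }W\rs x\not\models\sigma(n)\text{ for all }x\in W.\]
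By Lemma~\ref{compare} and persistence, no other $W$ satisfies this arithmetical condition. Unique choice collects these towers into a sequence, and its union is as required.

If $\sigma,\tau$ are positive and complementary, take $W\in\cT$ satisfying $\forall x\,(\sigma\lor\tau)$. Then $\sigma$ defines the set $\{x:W\models\sigma(x)\}$. This gives (S3), since the members of $\cT$ are well-ordered initial segments of $(I,\lhd)$. Axiom (S1) is inherited from the towers. If $x\in W$, then $W\rs x\models U(x)$, so $U(x)$. Conversely, if $U(x)$, then some $W\in\cT$ satisfies it, and $x$ is in the field $x+1$ steps later.
\end{proof}

\subsection{Realisability of recursion}

We now work in $\AC$, and choose $\cT$ so that $\W4$ holds in $\mathfrak M$. The product $\alpha\cdot L$ replaces each point of $L$ by a copy of $\alpha$.

A well-ordering $L$ \emph{has kernels} if the following holds. Whenever $R$ is a relation on a set $D$, and $\rho:D\to L$ satisfies $m\mathrel Rn\to\rho(m)<_L\rho(n)$, there is $K\subseteq D$ with
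\[n\in K\leftrightarrow\neg\exists m\in K\;m\mathrel Rn\qquad(n\in D).\]
Such a $K$ is unique. Call $L$ \emph{tame} if $\omega^k\cdot L$ has kernels for every $k$.

\begin{lemma}[$\AC$]\label{tame}
The tame orderings include the finite ones. They are closed under suborderings, sums, unions of sequences of initial segments, and $L\mapsto\omega\cdot L$. Arithmetical recursion is possible along a tame $L$: for arithmetical $\theta$ and $\rho:D\to L$ there is $H\subseteq D$ with
\begin{equation}\label{rec}
n\in H\leftrightarrow\theta(n,\{m\in H:\rho(m)<_L\rho(n)\})\qquad(n\in D).
\end{equation}
\end{lemma}

\begin{proof}
Having kernels holds for a single point and passes to suborderings. For a sum, take the kernel of the lower part, delete from the upper part all nodes with a predecessor in it, and take the kernel of what remains. For a union, collect the kernels of the segments by choice; they cohere by uniqueness. So if $L$ has kernels, then so does $L\cdot\omega$, and by induction every $\omega^k$ does. The closure properties of tameness follow.

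For \eqref{rec}, write $\theta(n,Y)$ using only joint denial, either finite or over a number variable. For each $n$, introduce a node for every numerical instance of a subformula of $\theta(n,Y)$, with its immediate subformulae as predecessors. An atom $m\in Y$ with $\rho(m)<_L\rho(n)$ is treated as the double denial of the top node for $m$. All other atoms are treated as constants. This graph is ranked in $\omega\cdot L$. Let $H$ be the set of $n$ whose top node is in its kernel.
\end{proof}

In particular, the tame towers form an adequate class.

\begin{proposition}[$\AC$]\label{W4}
If $\cT$ is the class of tame towers, then $\W4$ is realised.
\end{proposition}

\begin{proof}
By Lemma~\ref{complexity}(a), it suffices to show that it is true in $\mathfrak M$. Fix $Z$ and the other parameters in $\mathfrak M$. Let $\rho(n)=|e|$, where $e$ is an index of $(Z)_n$. By Proposition~\ref{tower}, $\rho$ is a set and its range lies in some $L\in\cT$. Lemma~\ref{tame} gives a set $H$ satisfying \eqref{rec}. We must show that $H$ is $\Delta$, since it then has an index in $S_2$.

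The set parameters and the relation $\rho(m)<_L\rho(n)$ have positive definitions, as do their complements. Choose $W_0\in\cT$ in which these definitions all have their true extensions. They keep them in every larger member of $\cT$. Put $\theta(n,Y)$ and $\neg\theta(n,Y)$ in negation normal form. Using those definitions, turn them into positive formulae $\theta^+(n)$ and $\theta^-(n)$ by replacing
\[m\in Y\ \text{ by }\ \rho(m)<_L\rho(n)\land p(m)\in I,\qquad m\notin Y\ \text{ by }\ \rho(m)\ge_L\rho(n)\lor q(m)\in I.\]
By the diagonal lemma we arrange that $p(n)=\gn{\theta^+(n)}$ and $q(n)=\gn{\theta^-(n)}$. Call $p(n)$ \emph{right} and $q(n)$ \emph{wrong} if $n\in H$, and conversely if $n\notin H$.

No wrong code is in $I$. Otherwise take $W\in\cT$ extending $W_0$ and containing one, and choose its $n$ with $\rho(n)$ least. A tower satisfies $U(x)$ for each of its elements $x$, so by induction on formulae $W$ satisfies the sentence coded. All codes $p(m),q(m)$ in $W$ with $\rho(m)<_L\rho(n)$ are right. By positivity and \eqref{rec}, the chosen code is right too, a contradiction.

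Every right code is in $I$. By Lemma~\ref{tame} we can iterate $^+$ along $\omega^2\cdot L$, starting from $W_0$ and taking unions at limits. The result is a pretower which embeds in $W_0+\omega^2\cdot L$, so it is in $\cT$. Any $z$ for which $U(z)$ holds at some stage enters within $\omega$ steps. Hence an instance of $\theta^\pm$ which holds at some stage has its code entered within $\omega\cdot k$ steps, where $k$ depends only on $\theta$. Now use induction on $a\in L$ to show that the right codes for all $n$ with $\rho(n)=a$ have entered by the end of the $a$-th copy of $\omega^2$. At the start of that copy, all right codes of lower rank are present, so the sentences in question hold there. Their codes therefore enter in time.

Thus $H=\{n:p(n)\in I\}$, and its complement is $\{n:q(n)\in I\}$.
\end{proof}

\subsection{Eliminating classical logic}

All our lower bounds use one translation. Let $T$ be the classical second-order theory, in the language with $\prec$ and slices, whose axioms are the number axioms, extensionality, full induction, and comprehension and countable choice for elementary formulae. It contains $\AC$. Let
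\[T^\prec=T+\W1+(\mathrm{Bd})+(\mathrm{Min})+\W4.\]
In this language, $\Sigma_n$ and $\Pi_n$ count alternating set quantifiers before an elementary matrix.

\begin{proposition}\label{classical}
Every $\Pi^1_2$ theorem of $T$ is provable in $\CM$. Every $\Pi^1_2$ theorem of $T^\prec+\TI(\Gamma)$ is provable in $\B+\TI(\Gamma')$, where $(\Gamma,\Gamma')$ is any of
\[(\Sigma_1,\ \Sigma),\qquad(\Sigma_1\to\Sigma_1,\ \Sigma\to\Sigma),\qquad(\Pi_n,\ \Phi_n)\text{ for }n\ge2,\qquad(\Pi_3,\ \forall\bb X\,\Sigma).\]
\end{proposition}

\begin{proof}
Write classical formulae using $\bot,\land,\to,\forall$ only. In $\CM$, let $[\bb P]$ abbreviate $\exists X\;X\in\bb P$. Put $\theta^{\bb P}=\theta\lor[\bb P]$ for atomic $\theta$, including $\bot$. Let the translation commute with $\land$ and $\forall$, and put
\[(\varphi\to\psi)^{\bb P}=\forall\bb Q\,\bigl(([\bb P]\to[\bb Q])\land\varphi^{\bb Q}\to\psi^{\bb Q}\bigr).\]
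This is a Kripke semantics in which $[\bb P]$ implies every $\varphi^{\bb P}$, so it is sound for intuitionistic logic. If an atom $\theta$ is false, then $(\neg\theta)^{\bb P}$ holds, so $(\neg\neg\theta)^{\bb P}$ implies $[\bb P]$. As atoms are decidable, double negation elimination is valid for them, and hence for all formulae of this fragment. So classical logic is sound.

For elementary $\theta$ and for $\sigma,\tau\in\Sigma_1$, we have
\begin{equation}\label{transl}
\theta^{\bb P}\leftrightarrow\theta\lor[\bb P],\qquad\sigma^{\bb P}\leftrightarrow\sigma\lor[\bb P],\qquad(\sigma\to\tau)^{\bb P}\leftrightarrow(\sigma\to\tau\lor[\bb P]).
\end{equation}
The first equivalence is by induction, with numerical omniscience for $\forall n$. For $\sigma=\exists Y\,\theta$, it follows that $\sigma^{\bb P}$ says $\forall\bb Q\,((\sigma\lor[\bb P]\to[\bb Q])\to[\bb Q])$. Taking $\bb Q=\bb P\cup\{Y:\theta\}$ gives the second equivalence, and the third follows from it.

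Apart from choice and the induction schemes, the axioms of $T$ and $T^\prec$ are universal closures of $\Sigma_1$ formulae provable in $\CM$ and $\B$ respectively. So their translations hold. For choice, $\forall n\,(\exists Y\,\theta\lor[\bb P])$ implies $\forall n\,\exists Y\,\theta\lor[\bb P]$ by omniscience, and we apply choice in $\CM$. Induction for $\varphi$ follows from induction for $\varphi^{\bb P}$. The same holds for transfinite induction, because $(\forall Y\prec X\,\varphi(Y))^{\bb P}$ is equivalent to $\forall Y\prec X\,\varphi^{\bb P}(Y)$. For $\bb P=\varnothing$, a $\Pi^1_2$ sentence is equivalent to its translation.

It remains to check that $\varphi^{\bb P}$ is equivalent to a formula in $\Gamma'$ when $\varphi\in\Gamma$. For the first two pairs and for $\Pi_2$, this follows from \eqref{transl}. If $\psi\in\Pi_n$ with $n\geq 2$, then $(\forall X\,\neg\psi)^{\bb P}$ is
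\[\forall X\,\forall\bb Q\,\bigl(([\bb P]\to[\bb Q])\land\psi^{\bb Q}\to[\bb Q]\bigr),\]
which is in $\Phi_{n+1}$ by induction. For the last pair, let $\psi=\forall Y\,\exists V\,\theta(X,Y,V)$, and write $\bb F(Y)=\{m:\tuple{Y,m}\in\bb F\}$, with pairs coded as sets. We claim that the displayed formula is equivalent to
\[\forall X\,\forall\bb F\,\bigl([\bb P]\lor\exists Y\,\neg\theta(X,Y,\bb F(Y))\bigr).\]
For the forward direction, take $\bb Q=\bb P\cup\{Y:\neg\theta(X,Y,\bb F(Y))\}$, for which $\psi^{\bb Q}$ holds. For the converse, $\psi^{\bb Q}$ gives $\forall Y\,\exists V\,(\theta(X,Y,V)\lor V\in\bb Q)$. By Lemma~\ref{basic}(b) and decidable comprehension, there is $\bb F$ such that $\bb F(Y)$ is always the least such $V$. Then either $[\bb P]$ holds or some $\bb F(Y)$ is in $\bb Q$, and both give $[\bb Q]$. Finally, $X$ and $\bb F$ can be coded into one third-order set, with the decoding expressed by $\Sigma$ formulae.
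\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Zorn's lemma is Proposition~\ref{zorn}. The two interpretations are given by Theorem~\ref{realise}(a),(c) and Propositions~\ref{tower} and~\ref{W4}. If either theory proves a $\Pi^1_2$ sentence, then $\AC$ proves \eqref{witness} for an arbitrary set $A$. Since $X_e$ is a set, $\AC$ proves the sentence. By Proposition~\ref{classical}, so does $\CM$, which is contained in both theories.
\end{proof}

\section{An ordinal analysis of \texorpdfstring{$\CM_n$}{CMn}}\label{sec:n}

\subsection{Ranked orderings}

Call a linear ordering $L$ of numbers \emph{ranked} if some $Z$ satisfies $a<_Lb\to(Z)_a\prec(Z)_b$. This is a $\Sigma_1$ property.

\begin{lemma}[$T^\prec+\TI(\Sigma_1)$]\label{ranked}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A ranked ordering is well-ordered, and supports arithmetical recursion and $\Sigma_1$ transfinite induction.
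\item Ranked orderings are closed under suborderings, adding a top element, and unions of sequences of initial segments. So $L$ is ranked if every $L\rs a$ is.
\item If $L$ is ranked, so is $\omega\cdot L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use (Min), $\W4$, and induction on $X$ for $\forall a\in L\,((Z)_a=X\to\sigma(a))$, which is $\Sigma_1$ by choice.

(b) A top element is ranked by (Bd). For a union of segments $L_i$, choose rankings $Z_i$, and let $(Z)_a$ be the $\prec$-least of the $(Z_i)_a$ with $a\in L_i$. If $b<_La$ and the minimum for $a$ is attained at $i$, then $(Z)_b\preceq(Z_i)_b\prec(Z_i)_a=(Z)_a$.

(c) The segment below any point of $\omega\cdot L$ has the form $\omega\cdot(L\rs b)+k$. So by (b) and $\Sigma_1$ induction along $L$, each $\omega\cdot(L\rs a)$ is ranked, and then so is $\omega\cdot L$.
\end{proof}

\subsection{The predicative level}\label{sec:one}

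Throughout this subsection, $\lambda=\varphi_{\varepsilon_0}(0)$.

\begin{proposition}\label{lowerone}
$T^\prec+\TI(\Sigma_1)$ proves the axioms of $\CA_{<\lambda}$.
\end{proposition}

\begin{proof}
Let $R(\beta)$ say that the notations below $\beta$ form a ranked ordering. By Lemma~\ref{ranked}, $R$ is downward closed and progressive, and we may use $\Sigma_1$ induction up to any $\beta$ satisfying $R$. Induction on the second summand shows that $R$ is closed under addition.

We show that the statement $\forall\beta\,(R(\beta)\to R(\varphi_\alpha(\beta)))$ is progressive in $\alpha$. Assume it for all $\alpha'<\alpha$, and argue by $\Sigma_1$ induction on $\beta$. It suffices to prove $R(\gamma)$ for all $\gamma<\varphi_\alpha(\beta)$, which we do by induction on the length of the notation $\gamma$. Zero and sums are covered. Let $\gamma=\varphi_{\alpha'}(\gamma')$ be in normal form. If $\alpha'<\alpha$, then $R(\gamma')$ by the induction on length, and we use the assumption on $\alpha'$. If $\alpha'=\alpha$, then $\gamma'<\beta$, and we use the induction on $\beta$. If $\alpha'>\alpha$, then $\gamma<\beta$.

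Full induction on $\N$ gives transfinite induction for all formulae up to each fixed $\alpha<\varepsilon_0$. So $R(\varphi_\alpha(0))$ is provable for each such $\alpha$. Now apply Lemma~\ref{ranked}(a).
\end{proof}

\begin{proposition}\label{upperone}
If $\SC_1$ proves a positive sentence, then $\CA_{<\lambda}$ proves that, for every $A$, this sentence holds in some tower.
\end{proposition}

\begin{proof}
Use a one-sided sequent calculus for sentences, with the $\omega$-rule and cut, in which closed terms of equal value are identified. Call the negations of positive formulae \emph{negative}. The axioms, with arbitrary side formulae, are the true arithmetical literals, the sequents $\sigma,\neg\sigma$ for positive $\sigma$, the numerical instances of (S1) written as sequents of literals, and the sequents $n\notin I,U(n)$ and $\neg U(n),n\in I$. For positive $\sigma$ there is a further rule:
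\[\frac{\Gamma,\ n\notin I,\ \neg\forall y\,(n\unlhd y\lor\sigma(y)),\ \sigma(n)\qquad\text{for all }n}{\Gamma,\ m\notin I,\ \sigma(m)}.\]
With (S1), this rule derives positive induction along $\lhd$, and hence (S3), in finite height. So a proof in $\SC_1$ becomes a derivation of height below $\omega\cdot2$ and of finite cut rank. All principal formulae of the axioms and of the new rule are positive or negative. The usual partial cut elimination therefore gives a derivation of some height $\alpha_0<\varepsilon_0$ in which all formulae are positive or negative, and of bounded complexity.

Let $\Lambda=\varphi_{\alpha_0+1}(0)<\lambda$. By arithmetical recursion, form the towers $W_\beta$ for $\beta<\Lambda$, where $W_0=\varnothing$, $W_{\beta+1}=W_\beta^+$, and unions are taken at limits. Say that a sequent \emph{holds at} $(\beta,\gamma)$ if one of its negative members is true in $W_\beta$, or one of its positive members is true in $W_\gamma$. This is preserved when $\beta$ decreases or $\gamma$ increases. Put $f_\alpha(\beta)=\varphi_\alpha(\beta+\beta)$. If $\alpha'<\alpha$, then every value of $\varphi_\alpha$ is closed under $f_{\alpha'}$.

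We claim that a sequent derived with height $\alpha\le\alpha_0$ holds at $(\beta,f_\alpha(\beta))$ whenever $0<\beta<\Lambda$. Use induction on $\alpha$, and put $\gamma=f_\alpha(\beta)$. The axioms hold because $\gamma\ge\beta+\omega$. The logical rules are immediate by persistence. In the other two cases, assume that the side formulae $\Gamma$ fail at $(\beta,\gamma)$.

For a cut on a positive $\sigma$, the premise $\Gamma,\sigma$ gives $W_{\beta'}\models\sigma$, where $\beta'=f_{\alpha'}(\beta)<\gamma$ for some $\alpha'<\alpha$. The inductive hypothesis for $\Gamma,\neg\sigma$ at $\beta'$ gives $W_{\beta'}\models\neg\sigma$, a contradiction.

For the new rule, put $\delta_\xi=\varphi_\alpha(\beta+\xi)$, so that $\beta\le\delta_\xi\le\gamma$ for $\xi\le\beta$. We show by a side induction on $\xi<\beta$ that, if $n=\nxt(W_\xi)$, then $W_{\delta_{\xi+1}}\models\sigma(n)$. By the side hypothesis, $W_{\delta_\xi}$ satisfies both $n\in I$ and $\forall y\,(n\unlhd y\lor\sigma(y))$. Apply the main hypothesis at $\delta_\xi$ to the $n$-th premise, of height $\alpha'<\alpha$. It makes $\sigma(n)$ true at stage $f_{\alpha'}(\delta_\xi)<\delta_{\xi+1}$, as required. Hence $m\in W_\beta$ implies $W_\gamma\models\sigma(m)$, and the claim follows.

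For a fixed proof, the embedding and partial cut elimination are formalised in $\mathrm{PA}$ with recursive derivations. Since the complexity of the formulae is bounded, the claim and the side induction are arithmetical in $A$ and $(W_\beta)_{\beta<\Lambda}$. So the argument takes place in $\CA_{<\lambda}$. Apply the claim to the end sequent with $\beta=1$.
\end{proof}

\subsection{The impredicative levels}

\begin{proposition}\label{upperKP}
Let $n\geq2$. In $\KP_n$, there is an adequate class of towers which satisfies $\SC_n$. In $T^\prec+\TI(\Sigma_1\to\Sigma_1)$, there is one which satisfies $\SC_2$.
\end{proposition}

\begin{proof}
In $\KP_n$, unique choice follows from $\Sigma$-replacement. Let $\cT$ consist of the towers which have an order-preserving map into the ordinals. It is adequate: for unions, collect such maps and take pointwise minima, as in Lemma~\ref{ranked}(b). By Proposition~\ref{tower}, positive formulae become $\Sigma_1$, so $P_n$ formulae become $\Pi_n$. Let $\psi\in P_n$ be progressive, and let $\rho$ be such a map on $W\in\cT$. Induction on $\alpha$ for the $\Pi_n$ formula $\forall x\in W\,(\rho(x)=\alpha\to\psi(x))$ shows that $\psi$ holds on $W$.

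In the second theory, use the ranked towers, which are adequate by Lemma~\ref{ranked}. Again positive formulae become $\Sigma_1$. Let $\psi(x)=\forall m\,(\sigma(x,m)\to\tau(x,m))$ be progressive, and let $W$ be a ranked tower. By Lemma~\ref{ranked}(c), some $Z$ ranks the pairs $\tuple{x,m}\in W\times\N$ in lexicographic order. Define
\[\sigma'(X)\iff\exists x\in W\,\exists m\,(X=(Z)_{\tuple{x,m}}\land\sigma(x,m)),\]
and define $\tau'$ likewise. At $X=(Z)_{\tuple{x,m}}$, the implication $\sigma'(X)\to\tau'(X)$ is equivalent to $\sigma(x,m)\to\tau(x,m)$, and elsewhere it is true. If it holds below $(Z)_{\tuple{x,m}}$, then $\psi$ holds below $x$, and so at $x$. Thus it is progressive, and $\psi$ holds on $W$.
\end{proof}

\begin{proposition}\label{lowerKP}
For $n\ge2$, $T^\prec+\TI(\Pi_n)$ interprets $\KP_n$, preserving second-order arithmetic.
\end{proposition}

\begin{proof}
We use the familiar coding of sets by well-founded graphs (compare \cite[\S VII.3]{simpson}), restricted to graphs with a ranking. A \emph{code} is a triple $(E,Z,r)$, where $E$ is a relation on $\N$, $r\in\N$, and $m\mathrel Ek$ implies $(Z)_m\prec(Z)_k$. This is an elementary condition. Give a pair of nodes the larger of their two ranks. Then $\W4$ yields a relation $\sim$ with
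\[m\sim k\leftrightarrow(\forall m'\mathrel Em\ \exists k'\mathrel Ek\ \ m'\sim k')\land(\forall k'\mathrel Ek\ \exists m'\mathrel Em\ \ m'\sim k').\]
By (Min), it is unique, it is an equivalence relation, it is unchanged on passing to an $E$-downward closed subgraph, and it identifies corresponding nodes of isomorphic such subgraphs.

Two codes are \emph{equal} if their roots are related by $\sim$ in their disjoint union. The \emph{members} of $(E,Z,r)$ are the codes equal to some $(E,Z,m)$ with $m\mathrel Er$. Extensionality follows. A bounded set-theoretic formula becomes arithmetical in the relations $E$ and $\sim$ of the disjoint union of its parameters. It is thus both $\Sigma_1$ and $\Pi_1$, and so $\Pi_n$ formulae translate to $\Pi_n$ formulae.

Any countable family of codes gives the members of a single code: take the disjoint union and add a root, ranked by (Bd). This gives pairing, union and bounded separation. With countable choice for $\Sigma_1$ formulae it gives bounded collection. Infinity holds because $\omega+1$ is ranked. For $\in$-induction on $\varphi\in\Pi_n$, apply $\TI(\Pi_n)$ to ``$\varphi$ holds of every code whose root has rank $X$''. Finally, the members and subsets of the code for $\omega$ correspond to the numbers and sets of the ambient theory. This gives full induction, and by induction the correspondence respects addition and multiplication.
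\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
Suppose $\CM_n$ proves the $\Pi^1_2$ sentence $\forall X\,\exists Y\,\theta$, where $n\geq1$. By Theorem~\ref{realise}(b), $\SC_n$ proves \eqref{witness}.

Let $n=1$. By Proposition~\ref{upperone}, $\CA_{<\lambda}$ proves that \eqref{witness} holds in some tower $W$, say with witness $e$. Application in $W$ is single-valued by (S1), so the set $Y=\{m:W\models e\cdot m\simeq1\}$ satisfies $\theta(A,Y)$. Conversely, Propositions~\ref{lowerone} and~\ref{classical} show that every $\Pi^1_2$ theorem of $\CA_{<\lambda}$ is provable in $\B+\TI(\Sigma)$. This proves (a).

Let $n\ge2$. By Propositions~\ref{upperKP} and~\ref{tower}, $\KP_n$ proves the sentence. Conversely, Propositions~\ref{lowerKP} and~\ref{classical} show that every $\Pi^1_2$ theorem of $\KP_n$ is provable in $\CM_n$, and for $n=3$ in $\B+\TI(\forall\bb X\,\Sigma)$. This proves (b).

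For $n=2$, Proposition~\ref{upperKP} also gives a proof of the sentence in $T^\prec+\TI(\Sigma_1\to\Sigma_1)$, and so in $\B+\TI(\Sigma\to\Sigma)$. Each of the three schemes in (c) implies $\TI(\Sigma)$, and hence implies $\B$ over $\CM+\W1+\W3$ by Lemma~\ref{basic}(c). This proves (c).
\end{proof}

\section{Weaver's restriction}\label{sec:weaver}

\subsection{A generic well-ordering}

Let $M$ be the intuitionistic theory consisting of the axioms of $\CM+\RDC$ which lie in $\Lt$. Fix finitely many instances of $\W4$, and a finite set $\mathcal F=\{\varphi_0,\dots,\varphi_k\}\subseteq\Lt$ closed under subformulae. Tuples of parameters are coded by single sets $P$.

Extend $\Lt$ by $\prec$ and a predicate $G(X)$, both decidable and extensional. The theory $M^*$ consists of the schemes of $M$ for this language, $\W1$, $\W3$, (Min), the chosen instances of $\W4$, $\TI(\mathcal F)$, and the following form of Kripke's schema:
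\begin{equation}\label{KS}
\varphi_i(P)\leftrightarrow\exists V\,G(\tuple{i,P,V})\qquad(i\le k).
\end{equation}

\begin{lemma}\label{forcing}
$M^*$ is conservative over $M$.
\end{lemma}

\begin{proof}
Work in $M$. A \emph{condition} consists of a well-ordering $L$ of a set of numbers, distinct sets $(Z)_a$ for $a\in L$, called its \emph{members}, and a subset of $L$, whose members are \emph{marked}. Here well-ordered means that inhabited subsets have least elements. We require that:
\begin{enumerate}[label=(\roman*)]
\item \eqref{rec} is solvable along $L$ for the chosen formulae $\theta$, for all $\rho$ and all parameters;
\item transfinite induction on $a\in L$ holds for $\varphi((Z)_a)$, for each $\varphi\in\mathcal F$, each choice of its induction variable, and all parameters;
\item if $\tuple{i,P,V}$ is a marked member, then $\varphi_i(P)$.
\end{enumerate}
Write $q\le p$ if the members of $p$ form an initial segment of those of $q$, with the same order and marks. Any new set can be added on top of a condition, unmarked, or marked if (iii) allows. The union of a descending sequence of conditions is a condition. For (i) this uses countable choice and uniqueness of solutions, and the other requirements are inherited from the initial segments.

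Say that $S$ holds \emph{densely} below $p$ if $\forall q\le p\,\exists r\le q\;S(r)$. An atom of $\Lt$, or $\bot$, is forced iff it is true. The condition $p$ forces $X\prec Y$ if densely $X$ and $Y$ are members in this order, and forces $G(X)$ if densely $X$ is a marked member. It forces a disjunction or existential formula if densely some disjunct or instance is forced. The clauses for $\land,\to,\forall$ are Kripke's. By induction on formulae, forcing is monotone, and whatever is forced densely below $p$ is forced by $p$. So intuitionistic logic is sound. Another induction shows that a formula of $\Lt$ is forced iff it is true. It remains to force the axioms.

We can extend any condition to contain countably many given sets, and the extension decides $\prec$ and $G$ on them. This gives decidability, $\W1$, (Min) and, by (i), the instances of $\W4$. Extensionality and number induction are immediate. For $\W3$, extend to a condition containing $X$, and list its members. For $\RDC$, suppose $q$ forces the premise and $\psi(X_0)$. By $\RDC$ in $M$ there are conditions $q=r_0\ge r_1\ge\cdots$ and sets $X_n$ such that $r_{n+1}$ forces $\psi(X_{n+1})\land\varphi(X_n,X_{n+1})$. Their union forces the conclusion. Omniscience and decidable comprehension follow from countable choice and their $\Lt$ instances.

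Suppose $p$ forces that $\varphi\in\mathcal F$ is progressive, and let $r\le p$ contain $X$. If $\varphi$ is true of all predecessors of a member $Y$ of $r$, then $r$ forces $\forall Y'\prec Y\,\varphi(Y')$. So $\varphi(Y)$ is forced, and hence true. By (ii), $\varphi(X)$ holds. Finally, \eqref{KS} is forced from right to left by (iii). From left to right, diagonalise to find $V$ such that $\tuple{i,P,V}$ is not yet a member, and add it marked.
\end{proof}

\subsection{Realisability in the extension}

Work in $M^*$. The formula $\mathrm{Seg}(X,Z)=\forall Y\prec X\,\exists n\;Y=(Z)_n$ is decidable, by $\W3$ and omniscience. Define $\Sigma^*$ like $\Sigma$, in the language of $M^*$, counting $\mathrm{Seg}$ as atomic. Let $d(Z)$ be the set coding the truth values of $\prec$, $G$ and $\mathrm{Seg}$ on the slices of $Z$. The graph of $d$ is $\Sigma^*$.

By induction and countable choice, a $\Sigma^*$ formula holds iff there is a $Z$ listing its parameters such that it holds with set quantifiers restricted to the slices of $Z$. The restricted formula is arithmetical in $Z$, $d(Z)$ and the parameters. Apply the Kleene normal form theorem to it, with a universal $\Pi^0_1$ formula. We obtain one decidable formula $\upsilon$, with both $\upsilon$ and $\neg\upsilon$ equivalent to $\Sigma^*$ formulae, such that for each $\sigma\in\Sigma^*$ there is a number $e$ with
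\[\sigma(P,X,Y)\leftrightarrow\exists V\,\bigl((V)_0=Y\land\upsilon(\tuple{e,P},X,V)\bigr).\]
Here $V$ codes $Y$, the list $Z$, and the witness from the normal form.

Define $F\cdot X\simeq Y$ to mean that $Y=(V)_0$ for the $\prec$-least $V$ with $\upsilon(F,X,V)$. If there is such a $V$, there is a least one, by $\W3$ and (Min). Being least is $\Sigma^*$, since it says
\[\exists Z\,\bigl(\mathrm{Seg}(V,Z)\land\forall n\,((Z)_n\prec V\to\neg\upsilon(F,X,(Z)_n))\bigr).\]
So application has a $\Sigma^*$ graph, and $\tuple{e,P}$ selects a $Y$ with $\sigma(P,X,Y)$ whenever there is one. As in Lemma~\ref{select}(b), the sets form an omniscient partial combinatory algebra, with numerals $\{n\}$. Some element of it maps each $e\in S_2$ to the set $X_e$, and another maps each set to an index for it. We use the realisability of Section~\ref{sec:general}, reading $e\prec f$ as $X_e\prec X_f$.

Call a second-order formula, possibly containing $\prec$, \emph{transparent} if in each of its subformulae $\psi\lor\chi$ or $\exists v\,\psi$, the formulae $\psi,\chi$ are equivalent in $M^*$ to $\Sigma^*$ formulae.

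\begin{lemma}[$M^*$]\label{transparent}
A transparent formula $\varphi$ is true if it is realised. There is an element $j_\varphi$ which maps the parameters of $\varphi$ to a realiser whenever $\varphi$ is true of them.
\end{lemma}

\begin{proof}
We prove both claims together by induction. Atoms and conjunctions are clear. For $\forall v\,\psi$, use $\lambda v.\,j_\psi(v,\dots)$; the first claim holds because every set has an index. For $\psi\to\chi$, use $\lambda u.\,j_\chi(\dots)$. This works since a realised $\psi$ is true, and the first claim holds since a true $\psi$ is realised. For $\lor$ and $\exists$, use the $\Sigma^*$ equivalents to select a true disjunct or instance, and apply its $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Take a proof of a sentence $\varphi\in\Lt$. By Lemma~\ref{basic}(b), we may assume it uses (Min) in place of $\W{2'}$. Form $M^*$ from the instances of $\W4$ in this proof, with $\mathcal F$ containing $\varphi$ and the transfinite induction formulae used. By \eqref{KS}, the members of $\mathcal F$ are transparent. So are the instances of $\TI(\mathcal F)$, and so are $\W1$, $\W3$, (Min) and the instances of $\W4$. By Lemma~\ref{transparent} and Proposition~\ref{sound}, every axiom used is realised. Hence $\varphi$ is realised, and $M^*$ proves it. By Lemma~\ref{forcing}, so does $M$.

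By Theorem~\ref{realise}(a) and Proposition~\ref{tower}, the $\Pi^1_2$ theorems of $M$ are provable in $\AC$. This gives the ordinal.
\end{proof}

\subsection{Bound third-order variables}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
The theory is contained in $\CM+\GWO$. As in \cite[\S4.5]{wang}, it therefore suffices to interpret $\mathrm{ID}^i_1$, the intuitionistic theory of strictly positive inductive definitions. Let $\varphi(X,x)$ be a strictly positive first-order operator. We use two lemmata from that section: $\CM$ proves that $\varphi$ is monotone on formulae, and that $\varphi(\eta,x)$ implies $\varphi(X,x)$ for some set $X$ all of whose elements satisfy $\eta$.

Call a third-order set $\bb W$ \emph{suitable} if it codes a linear ordering $<_{\bb W}$ of all sets which satisfies (Bd) and (Min). The set coding $\prec$ is suitable, since the induction formula in the proof of Lemma~\ref{basic}(b) lies in $\Lt$. A \emph{$\bb W$-derivation} is a pair $(D,Z)$ such that
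\[\forall y\in D\;\varphi(\{y'\in D:(Z)_{y'}<_{\bb W}(Z)_y\},y).\]
Let $J(x)$ say that for every suitable $\bb W$ there is a $\bb W$-derivation with $x\in D$. This formula contains neither $\prec$ nor free third-order variables.

Suppose $\varphi(J,x)$, and let $\bb W$ be suitable. Take a set $X\subseteq J$ with $\varphi(X,x)$, and choose a $\bb W$-derivation for each element of $X$. Form their union, giving each number the least of its ranks. By monotonicity this is a $\bb W$-derivation containing $X$. If it omits $x$, add $x$ with a rank above all others. Thus $J(x)$, and $J$ is closed under $\varphi$.

Now let $\eta$ be the translation of a formula of $\mathrm{ID}^i_1$, and suppose it is closed under $\varphi$. If $J(x)$, take a derivation $(D,Z)$ for $\prec$ with $x\in D$. The formula $\forall y\in D\,((Z)_y=X\to\eta(y))$ is progressive in $X$, and transfinite induction is allowed for it. Hence $\eta(x)$.
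\end{proof}

\section{A concluding remark on impredicativity}

The use of the global well-ordering as a choice principle, in Zorn's lemma and its applications, adds no proof-theoretic strength to $\CM$. The strength of $\GWO$ comes from the logical form of the induction formula. Existential formulae raise the ordinal but keep it below $\Gamma_0$, even when combined with their negations as in $\Phi_1$. A single implication between existential formulae already yields all the $\Pi^1_2$ theorems of $\KP_2$.

Theorem~\ref{C}(a) shows that Weaver's restriction achieves its purpose when it is read as a restriction to second-order arithmetic. Our proof uses $\RDC$ because being a condition is not known to be decidable. We do not know whether $\B+\TI(\Lt)$ is conservative over $\CM$ itself beyond $\Pi^1_2$ sentences.

\end{document}
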